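# A Short Proof of the Semantic Width Characterization of Fixed-Parameter Tractable CSPs

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen, Gottlob, Lanzinger and Pichler showed, under the Exponential Time Hypothesis (ETH), that a recursively enumerable class of constraint satisfaction problems (CSPs) is fixed-parameter tractable exactly when its semantic submodular width is bounded. They derive this from Marx's theorem on hypergraph classes, whose long proof carries most of the difficulty. We give a short direct proof that assumes neither Marx's theorem nor any of its lemmas. The algorithm has one branching rule and never computes a core. The lower bound is a single reduction from the clique problem, and its only non-elementary tool is the minimax theorem. The proof therefore needs only the weaker hypothesis FPT ≠ W[1]. It also covers unions of conjunctive queries.

## 1 Introduction

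Many tasks in artificial intelligence and in databases ask for a homomorphism from a structure $\mathbf A$, which lists constraint scopes, to a structure $\mathbf B$, which lists permitted values. Often $\mathbf A$ is small and $\mathbf B$ is large. It is then natural to ask which restrictions on $\mathbf A$ make the problem fixed-parameter tractable.

For bounded arity, Grohe [2007] showed that the answer is bounded treewidth up to homomorphic equivalence. For unbounded arity, Marx [2013] characterized the tractable classes of *hypergraphs* by submodular width. Chen, Gottlob, Lanzinger and Pichler [2020] then characterized the tractable classes of *structures* by semantic submodular width. Their argument is brief because it imports both directions of Marx's theorem. To check it in full, one must work through Marx's theory of uniform instances, highly connected sets, flows and embeddings.

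> **Research Challenge:** Does the characterization by semantic submodular width have a short proof from first principles?

The algorithmic half has been revisited several times [Abo Khamis et al., 2017; Berkholz and Schweikardt, 2019], and simple algorithms are now available [Abo Khamis and Chen, 2026a; 2026b]. The lower bound has drawn new attention since two preprints reported that ETH is false [OpenAI, 2026; Anthropic, 2026]. We make no use of those reports. Lanzinger [2026] showed that Marx's lower bound already holds under FPT ≠ W[1], but his proof starts from Marx's theorem on highly connected cliques. We know of no earlier proof that avoids this machinery.

> **Main Result 1:** A self-contained proof that a recursively enumerable class of CSPs is fixed-parameter tractable if its semantic submodular width is bounded, and W[1]-hard otherwise.

This implies the main theorem of Chen et al. [2020] as originally stated. The W[1] form also follows by combining their work with Lanzinger's, so our contribution is the proof. Several of its ingredients are Marx's. We credit them where they appear and prove them in full.

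> **Main Result 2:** The same algorithm and the same reduction give the characterization for unions of conjunctive queries.

Section 2 fixes the definitions. Section 3 proves both results from one combinatorial lemma, which is proved in Section 4. Section 5 concludes.

## 2 Preliminaries

### 2.1 Parameterized Complexity

A problem with parameter $k$ is *fixed-parameter tractable* if instances $x$ can be decided in time $f(k)|x|^{O(1)}$ for a computable $f$. An *fpt-reduction* is a many-one reduction with such a running time whose output parameter is bounded by a computable function of $k$.

The problem $p$-Clique asks whether a simple graph has $k$ pairwise adjacent vertices, with parameter $k$. ETH is the statement that $n$-variable 3-SAT has no $2^{o(n)}$-time algorithm [Impagliazzo et al., 2001]. The following facts serve only to interpret our reduction.

**Proposition 1** ([Downey and Fellows, 1995; J. Chen et al., 2006]). *$p$-Clique is W[1]-complete under fpt-reductions. If it is fixed-parameter tractable, then ETH fails.*

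### 2.2 Constraint Satisfaction Problems

Structures are finite and relational, and their relations are given as lists of tuples. We write $A$ for the domain of $\mathbf A$ and $|\mathbf A|$ for the size of its description. We write $\mathbf A\to\mathbf B$ if there is a *homomorphism*, that is, a map $A\to B$ sending each tuple of each relation $R^{\mathbf A}$ into $R^{\mathbf B}$.

For a class $\mathcal A$ of structures, $p\text{-CSP}(\mathcal A)$ asks whether $\mathbf A\to\mathbf B$, given $\mathbf A\in\mathcal A$ and any $\mathbf B$ of the same signature. The parameter is $|\mathbf A|$. Elements of $\mathbf A$ that occur in no tuple impose no constraint, so we assume there are none.

Two structures are *equivalent*, written $\mathbf A\equiv\mathbf A'$, if $\mathbf A\to\mathbf A'\to\mathbf A$. They then map to the same structures. The *core* of $\mathbf A$ is an induced substructure with the fewest elements among those to which $\mathbf A$ maps. It is computable and equivalent to $\mathbf A$. By minimality, every homomorphism from the core to itself is a permutation.

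### 2.3 Unions of Conjunctive Queries

A *union of conjunctive queries* (UCQ) is a finite set $U$ of structures of one signature. It *holds* in $\mathbf B$ if some member maps to $\mathbf B$. Two UCQs are *equivalent* if they hold in the same structures. The problem $p\text{-UCQ}(\mathcal U)$ asks whether a given $U\in\mathcal U$ holds in a given $\mathbf B$. The parameter is the total size of $U$.

### 2.4 Decompositions and Their Widths

The hypergraph $H(\mathbf A)$ has vertex set $A$, and the set of entries of each tuple is an edge. In all our hypergraphs $H=(V,E)$, every vertex lies in an edge. Distinct vertices are *adjacent* if they share an edge. Connected sets and components refer to this adjacency and are nonempty sets of vertices. The hypergraph $H[X]$ has vertex set $X$, and its edges are the nonempty sets $e\cap X$. We put $H-S=H[V\setminus S]$.

A *tree decomposition* assigns a bag $\chi(s)\subseteq V$ to each node $s$ of a tree. Every edge must lie in a bag, and the nodes whose bags contain a given vertex must form a subtree.

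Call $b:2^V\to\mathbb R_{\ge0}$ *admissible* if it is monotone, $b(\emptyset)=0$, $b(e)\le1$ for all $e\in E$, and it is submodular:
$$b(X\cup Y)+b(X\cap Y)\le b(X)+b(Y).$$
The marginal value $b(v\mid X)=b(X\cup\{v\})-b(X)$ is then nonnegative and does not increase when $X$ grows.

The *$b$-width* of a decomposition is the largest value of $b$ on a bag. The $b$-width of $H$ is the minimum of this over all decompositions. The *submodular width* $\mathit{subw}(H)$ is the supremum of the $b$-width over admissible $b$. Finally, $\mathit{subw}(\mathbf A)=\mathit{subw}(H(\mathbf A))$, and the *semantic submodular width* is
$$\text{sem-}\mathit{subw}(\mathbf A)=\inf\{\mathit{subw}(\mathbf A'):\mathbf A'\equiv\mathbf A\}.$$
For a UCQ, $\mathit{subw}$ is the maximum over its members, and $\text{sem-}\mathit{subw}$ is the infimum of $\mathit{subw}$ over equivalent UCQs.

## 3 Main Results

### 3.1 Highly Connected Sets vs. Fans

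Marx passes from large submodular width to a highly connected set, then to highly connected cliques, then to flows between the cliques, and then to embeddings of graphs. Lanzinger goes from the cliques to the clique embeddings of Fan et al. [2023]. In both cases, two further reductions transfer the hardness from hypergraphs to structures [Chen and Müller, 2015; Chen et al., 2020].

We construct one flow, directly from the width, and extract the following object from it.

**Definition 1.** A *$K$-fan* in $H$ consists of edges $e_1,\dots,e_K$, an integer $q\ge1$, and connected sets $X_{i,t}$ for $i\in[K]$ and $t\in[q]$, such that:

- **(F1)** every $X_{i,t}$ meets $e_i$;
- **(F2)** for each $t$, the sets $X_{1,t},\dots,X_{K,t}$ have a common vertex;
- **(F3)** each edge of $H$ meets $X_{i,t}$ for at most $17q$ pairs $(i,t)$.

For example, take the complete graph on $a_1,\dots,a_K,z_1,\dots,z_K$. It has a $K$-fan with $q=K$, $X_{i,t}=\{a_i,z_t\}$ and $e_i=\{a_i,z_i\}$.

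In the reduction, the edge $e_i$ performs one test on words of $q$ digits, and $X_{i,t}$ delivers the $t$-th digits to it. Condition (F2) keeps the copies of a digit consistent. Condition (F3) says that each edge sees only a constant number of words' worth of digits, however large $K$ is.

### 3.2 Constraint Satisfaction Problems

**Theorem 1.** *Let $\mathcal A$ be a recursively enumerable class of structures. If $\mathcal A$ has bounded semantic submodular width, then $p\text{-CSP}(\mathcal A)$ is fixed-parameter tractable. Otherwise, $p$-Clique fpt-reduces to $p\text{-CSP}(\mathcal A)$.*

*Hence, under ETH or just under FPT ≠ W[1], $p\text{-CSP}(\mathcal A)$ is fixed-parameter tractable exactly when $\mathcal A$ has bounded semantic submodular width.*

The proof has three parts: an algorithm, the existence of fans, and the reduction.

The algorithm uses Marx's splitting by degree and his concave correction term. Like Jaguar [Abo Khamis and Chen, 2026a], it acts on violations of submodularity, and its consistency step is that of Guanaco [Abo Khamis and Chen, 2026b]. The equivalent structure of small width appears only in the analysis, as in [Dalmau et al., 2002; Chen and Dalmau, 2005]. So we never need the fact that the core minimizes submodular width.

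**Lemma 1.** *Fix an integer $\ell\ge1$. For structures with $\text{sem-}\mathit{subw}(\mathbf A)<\ell$, one can decide $\mathbf A\to\mathbf B$ in time $f(|\mathbf A|)\,|\mathbf B|^{O(\ell)}$ with $f$ computable.*

*Proof.* Let $n$ be the number of elements of $\mathbf A$, and put $\delta=1/n^2$ and $N=\max(2,|\mathbf B|)$. A *state* is a family $\mathcal S$ of subsets of $A$ together with, for each $X\in\mathcal S$, a table $R_X$ of at most $N^{2\ell}$ maps $X\to B$.

Initially, $\mathcal S$ is the edge set of $H(\mathbf A)$. The table $R_e$ consists of the maps that preserve every tuple of $\mathbf A$ whose set of entries is $e$, so $|R_e|\le N$. We run the following recursive procedure.

1. Close $\mathcal S$ under subsets, obtaining each new table by restriction from a superset. For all $Y\subseteq X\in\mathcal S$, delete the entries of $R_X$ whose restriction is not in $R_Y$, and the entries of $R_Y$ with no extension in $R_X$. Repeat until nothing changes. Reject if a table is empty.

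2. Put $g(X)=\log_N|R_X|$ for $X\in\mathcal S$, and $g(X)=2\ell$ otherwise. This function is monotone and at most $2\ell$. Accept if, for all $X,Y\subseteq A$,
$$g(X\cup Y)+g(X\cap Y)\le g(X)+g(Y)+2\delta. \tag{1}$$

3. Otherwise, take $X,Y$ violating (1). Both are in $\mathcal S$, because (1) holds whenever $g(X)$ or $g(Y)$ equals $2\ell$. Let $Z=X\cap Y$. Call an entry of $R_Z$ *heavy* if it has more than $N^\delta|R_X|/|R_Z|$ extensions in $R_X$. Recurse on the following two states, and accept if either call accepts.
   - In the first, keep only the heavy entries of $R_Z$.
   - For the second, let $J$ consist of the maps on $X\cup Y$ that restrict to entries of $R_X$ and $R_Y$ and are not heavy on $Z$. If $X\cup Y$ has a table, intersect it with $J$. If not, add $X\cup Y$ to $\mathcal S$ with table $J$.

*Running time.* There are at most $N^{g(Z)-\delta}$ heavy entries. Since (1) fails,
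$$|J|\le |R_Y|\cdot N^\delta|R_X|/|R_Z|<N^{g(X\cup Y)-\delta}.$$
So in either branch some value of $g$ falls by at least $\delta$, and no value rises. In a call that passes Step 1, the sum of all values of $g$ lies in $[0,2\ell2^n]$. The recursion depth is therefore at most $2\ell n^22^n+1$. Each call takes time polynomial in $2^nN^{2\ell}$. In particular, (1) becomes a comparison of integers when we multiply it by $n^2$ and exponentiate.

*Completeness.* The restrictions of a homomorphism $\mathbf A\to\mathbf B$ lie in all initial tables. Step 1 preserves this property, and so does one of the two branches. Hence some call accepts.

*Soundness.* Suppose a call accepts in Step 2. Define
$$\varphi(X)=\delta|X|(2n-|X|),\qquad b=(g+\varphi)/2.$$
The function $\varphi$ is monotone with values in $[0,1]$, and
$$\varphi(X)+\varphi(Y)-\varphi(X\cup Y)-\varphi(X\cap Y)=2\delta\,|X\setminus Y|\,|Y\setminus X|.$$
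For incomparable $X,Y$, this makes up for the error in (1). For comparable $X,Y$, submodularity is trivial. Since $g(\emptyset)=0$ and $g(e)\le1$ on edges, $b$ is admissible for $H(\mathbf A)$.

Take $\mathbf A'\equiv\mathbf A$ with $\mathit{subw}(\mathbf A')<\ell$, and a homomorphism $\pi:\mathbf A'\to\mathbf A$. The map $\pi$ sends edges to edges, preserves unions, and satisfies $\pi(X\cap Y)\subseteq\pi(X)\cap\pi(Y)$. So $X\mapsto b(\pi(X))$ is admissible for $H(\mathbf A')$. Hence $H(\mathbf A')$ has a tree decomposition $\chi$ in which each set $I_s=\pi(\chi(s))$ has $b(I_s)<\ell$. Then $g(I_s)<2\ell$, so $I_s\in\mathcal S$.

By Step 1, we can work down from a root and choose entries $\alpha_s\in R_{I_s}$ that agree with the parent's entry on their common domain. For $v\in\chi(s)$, put $h(v)=\alpha_s(\pi(v))$. This does not depend on $s$, because the nodes containing $v$ form a subtree.

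Each edge $e$ of $H(\mathbf A')$ lies in some bag $\chi(s)$, and $\alpha_s$ restricts to an entry of the initial table of $\pi(e)$. So $h$ preserves every tuple, and $\mathbf A\to\mathbf A'\to\mathbf B$. ∎

The next lemma is the combinatorial content of the lower bound. We prove it in Section 4.

**Lemma 2.** *Let $K\ge1$. Every hypergraph $H$ with $\mathit{subw}(H)>24(96K)^3$ has a $K$-fan.*

The reduction combines three known devices. It stores partial assignments along connected sets [Marx, 2013], splits graph vertices into digits [Lanzinger, 2026], and tags values with elements of a core [Grohe, 2007].

**Lemma 3.** *Let $k\ge2$, and let $\mathbf C$ be a core, given with a $\binom k2$-fan in $H(\mathbf C)$. From a graph $G$ on $N$ vertices one can construct $\mathbf B$ such that $\mathbf B\to\mathbf C$, and such that $\mathbf C\to\mathbf B$ if and only if $G$ has a $k$-clique. The time needed is $N^{O(1)}$, with an absolute exponent, times a computable function of $\mathbf C$ and the fan.*

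*Proof.* Index the fan by the two-element sets $P\subseteq[k]$. Identify the vertices of $G$ with distinct words in $\Sigma^q$, where $|\Sigma|=\lceil N^{1/q}\rceil$. For $a\in[k]$, $t\in[q]$ and $Y\subseteq C$, put
$$T_{a,t}=\bigcup_{P\ni a}X_{P,t},\qquad L(Y)=\{(a,t):T_{a,t}\text{ meets }Y\}.$$
Write $L(v)$ for $L(\{v\})$. By (F1), $P\times[q]\subseteq L(e_P)$. By (F2), each $T_{a,t}$ is connected. By (F3), $|L(e)|\le34q$ for every edge $e$.

Call $\beta:L(e)\to\Sigma$ *valid for $e$* if, for each $P=\{a,a'\}$ with $e_P=e$, the words $\beta(a,\cdot)$ and $\beta(a',\cdot)$ are adjacent vertices of $G$.

The elements of $\mathbf B$ are the pairs $(v,\alpha)$ with $v\in C$ and $\alpha:L(v)\to\Sigma$. For each tuple $(v_1,\dots,v_m)\in R^{\mathbf C}$ and each $\beta$ valid for $\{v_1,\dots,v_m\}$, put the tuple
$$\big((v_1,\beta|_{L(v_1)}),\dots,(v_m,\beta|_{L(v_m)})\big)$$
into $R^{\mathbf B}$. Each element or tuple of $\mathbf C$ requires at most $|\Sigma|^{34q}\le2^{34q}N^{34}$ assignments, which gives the time bound. The first projection $\pi$ is a homomorphism $\mathbf B\to\mathbf C$.

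A $k$-clique, written as a map $\beta:[k]\times[q]\to\Sigma$, gives the homomorphism $v\mapsto(v,\beta|_{L(v)})$.

Conversely, let $h:\mathbf C\to\mathbf B$ be a homomorphism. As $\mathbf C$ is a core, $\sigma=\pi\circ h$ is a permutation, so $\sigma^j$ is the identity for some $j\ge1$. The homomorphism $h\circ\sigma^{j-1}$ then has the form $v\mapsto(v,\alpha_v)$. By the construction of $\mathbf B$, for every edge $e$ the maps $\alpha_v$ with $v\in e$ are restrictions of one assignment valid for $e$.

In particular, adjacent vertices of $T_{a,t}$ give $(a,t)$ the same value. Since $T_{a,t}$ is connected, all the $\alpha_v$ are restrictions of one map $\beta:[k]\times[q]\to\Sigma$. Validity for the edges $e_P$ says that the $k$ words of $\beta$ form a clique. ∎

*Proof of Theorem 1.* The bounded case is Lemma 1.

In the unbounded case, the cores of the members of $\mathcal A$ have unbounded submodular width, because each structure is equivalent to its core. Let $(G,k)$ be an instance of $p$-Clique, where we may assume $k\ge2$. Enumerate the pairs $(\mathbf A,q)\in\mathcal A\times\mathbb N$. For each, test by exhaustive search whether the hypergraph of the core of $\mathbf A$ has a $\binom k2$-fan with this $q$. By Lemma 2 the search succeeds, and it depends only on $k$. Output $(\mathbf A,\mathbf B)$ with $\mathbf B$ from Lemma 3. This is an fpt-reduction.

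The last assertion follows from Proposition 1. ∎

### 3.3 Unions of Conjunctive Queries

The extension to UCQs uses the containment argument of Sagiv and Yannakakis [1980]; see also [Chen, 2014].

**Theorem 2.** *Let $\mathcal U$ be a recursively enumerable class of UCQs. If $\mathcal U$ has bounded semantic submodular width, then $p\text{-UCQ}(\mathcal U)$ is fixed-parameter tractable. Otherwise, $p$-Clique fpt-reduces to it.*

*Proof.* Call $\mathbf A\in U$ *essential* if every member of $U$ that maps to $\mathbf A$ is equivalent to $\mathbf A$. As $U$ is finite, each member receives a homomorphism from an essential one. So $U$ is equivalent to its set of essential members, which is computable.

Suppose $U$ is equivalent to $U'$ with $\mathit{subw}(U')<\ell$, and let $\mathbf A\in U$ be essential. A UCQ holds in each of its members, so there are $\mathbf A'\in U'$ and $\mathbf A''\in U$ with $\mathbf A''\to\mathbf A'\to\mathbf A$. Then $\mathbf A\to\mathbf A''$, and hence $\mathbf A\equiv\mathbf A'$. Thus Lemma 1 applies to every essential member, which settles the bounded case.

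In the unbounded case, the essential members have unbounded semantic submodular width. Search as before for some $U\in\mathcal U$ with an essential member $\mathbf A$ whose core has a $\binom k2$-fan, and construct $\mathbf B$. If any $\mathbf A'\in U$ maps to $\mathbf B$, then $\mathbf A'\to\mathbf B\to\mathbf A$, and therefore $\mathbf A\to\mathbf A'\to\mathbf B$. So $U$ holds in $\mathbf B$ exactly when $G$ has a $k$-clique. ∎

## 4 On the Existence of Fans

We now prove Lemma 2. Tree decompositions of the components of $H$ can be joined, so some component has submodular width at least $\mathit{subw}(H)$. A fan in a component is a fan in $H$. We therefore assume that $H=(V,E)$ is connected.

The plan is as follows. Large width gives a distribution on $V$ that no cheap separator can split. For any weighting of the edges, however, a cheap separator leaves only components of small diameter. So two random vertices are close under every weighting, and minimax yields a flow of low congestion. A flow of *minimum* congestion then yields a fan.

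For a function $\mu$ on vertices, we write $\mu(X)=\sum_{v\in X}\mu(v)$.

### 4.1 Separators and Decompositions

Fix an admissible function $b$. The cost $b^*$ below, and its use in building decompositions, are due to Marx [2013, Section 5]. The recursion follows Robertson and Seymour [1995].

**Definition 2.** Given a linear order on $W\subseteq V$, the *charge* of $v\in W$ is
$$\mu(v)=b\big(v\mid\{u\in W:u\text{ precedes }v\text{ and is adjacent to }v\}\big).$$
Vertices outside $W$ have charge $0$. The *cost* $b^*(W)$ is the minimum of $\mu(W)$ over all orders on $W$.

**Lemma 4.** *Let $\mu$ be the charges of an order on $W$.*

1. *We have $b(W)\le\mu(W)$. Hence $b\le b^*$.*
2. *If $Y,Z\subseteq e\cap W$ for an edge $e$, and all of $Y$ precedes all of $Z$, then $\mu(Z)\le b(Y\cup Z)-b(Y)$. Hence $\mu(e)\le1$.*
3. *If $D$ is a union of components of $H-S$, then $b^*(S\cup(W\cap D))\le b^*(S)+\mu(D)$. Hence $b^*(S\cup W)\le b^*(S)+b^*(W)$.*

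*Proof.* For part 1, each charge is at least the marginal value over all earlier vertices. These marginal values sum to $b(W)$.

For part 2, the charge of $v\in Z$ is at most its marginal value over $Y$ and the earlier vertices of $Z$. These marginal values sum to $b(Y\cup Z)-b(Y)$.

For part 3, list $S$ in an optimal order, followed by $W\cap D$ in its given order. Every neighbour of $v\in W\cap D$ lies in $S\cup D$. So $v$ keeps all its earlier neighbours, and its charge does not rise. For the last claim, take $D=V\setminus S$ and an optimal order on $W$. ∎

**Lemma 5.** *Let $c\ge0$ and $0<r\le1$. Suppose that for every probability distribution $p$ on $V$ there is a set $S$ with $b^*(S)\le c$ such that $p(D)\le1-r$ for all components $D$ of $H-S$. Then $H$ has $b$-width at most $(c+1)(1+1/r)$.*

*Proof.* Put $M=(c+1)/r$. Let $\partial C$ be the set of vertices outside $C$ that have a neighbour in $C$. We prove the following by induction on $|C|$, for nonempty $C$. The lemma is the case $C=V$, $W=\emptyset$.

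> If $\partial C\subseteq W$ and $b^*(W)\le M$, then $H[C\cup\partial C]$ has a tree decomposition of $b$-width at most $M+c+1$ whose root bag contains $\partial C$.

Pick $v\in C$ and let $W'=W\cup\{v\}$. Since $v$ lies in an edge, $b^*(W')\le M+1$. Let $\mu$ be the charges of an optimal order on $W'$. Apply the hypothesis to $\mu/\mu(V)$ to obtain $S$, or take $S=\emptyset$ if $\mu=0$. By Lemma 4(3), each component $D$ of $H-S$ satisfies
$$b^*(S\cup(W'\cap D))\le c+(1-r)(M+1)\le M.$$

Take $(W'\cup S)\cap(C\cup\partial C)$ as the root bag. It contains $\partial C$, and its $b$-value is at most $M+1+c$.

Let $C'$ be a component of $H[C\setminus(W'\cup S)]$. It is smaller than $C$ and lies in a component $D$ of $H-S$. The set $\partial C'$ is contained both in the root bag and in $S\cup(W'\cap D)$. So induction gives a decomposition of $H[C'\cup\partial C']$, which we attach below the root.

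Every edge of $H[C\cup\partial C]$ either lies in the root bag, or meets some $C'$ and then lies in $C'\cup\partial C'$. The subtree for $C'$ shares only the vertices of $\partial C'$ with the rest, and these lie in its own root bag and in the new one. So the result is a tree decomposition. ∎

### 4.2 Separators and Distances

Fix also a probability distribution $y$ on $E$ with all values positive. Define weights and distances by
$$w(X)=\sum_{e\text{ meets }X}y(e),\qquad d(u,v)=\min\{w(X):X\text{ connected},\ u,v\in X\},$$
and write $w(v)=w(\{v\})$. The weight is subadditive and at most $1$. Hence $d\le1$, the triangle inequality holds, and $d(a,v)\le d(a,u)+w(v)$ for adjacent $u,v$. For every function $\nu$ on $V$,
$$\sum_v w(v)\nu(v)=\sum_e y(e)\nu(e). \tag{2}$$

The next lemma replaces Marx's rounding of fractional separators; compare also [Chekuri et al., 2012]. Like Marx, we group weights by powers of two and cut at a threshold. The calculation is short because we give each vertex an interval of thresholds so wide that it contains the intervals of all its neighbours in lighter groups.

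**Lemma 6.** *Let $f:V\to\mathbb R$ satisfy $|f(u)-f(v)|\le\max(w(u),w(v))$ for adjacent $u,v$, and let $I$ be an interval of length $r>0$. There are $t\in I$ and $S\subseteq V$ with $b^*(S)\le10/r$ such that, on each component of $H-S$, either $f\le t$ throughout or $f>t$ throughout.*

*Proof.* Round $w(v)$ up to a number $x(v)$ of the form $2^j$ with $j\in\mathbb Z$, so that $w(v)\le x(v)<2w(v)$. For $t\in\mathbb R$, put
$$S_t=\{v:|f(v)-t|\le2x(v)\}.$$
If $u,v$ are adjacent and $f(u)\le t<f(v)$, then one of them with the larger value of $x$ is in $S_t$. So $S_t$ has the separation property, and it suffices to prove $\int_{\mathbb R} b^*(S_t)\,dt\le10$.

Order $V$ by nonincreasing $x$. Let $\mu_t$ be the charges of the induced order on $S_t$, and put
$$\nu(v)=\frac1{x(v)}\int_{\mathbb R}\mu_t(v)\,dt.$$
We claim that $\nu(e)\le5$ for every edge $e$. Partition $e$ into classes $Z_1,Z_2,\dots$ on which $x$ takes the values $s_1>s_2>\cdots$. Let $Y_i=Z_1\cup\dots\cup Z_i$, with $Y_0=\emptyset$.

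Suppose $S_t$ contains some $v\in Z_i$. Every $u\in Y_{i-1}$ is adjacent to $v$ and has $x(u)\ge2x(v)$, so
$$|f(u)-t|\le x(u)+2x(v)\le2x(u).$$
Thus $Y_{i-1}\subseteq S_t$. Lemma 4(2) and monotonicity now give $\mu_t(Z_i)\le b(Y_i)-b(Y_{i-1})$.

The values of $f$ on $Z_i$ differ by at most $s_i$. So the numbers $t$ for which $S_t$ meets $Z_i$ lie in an interval of length $5s_i$, and $\mu_t(Z_i)=0$ for all other $t$. Hence $\nu(Z_i)\le5\big(b(Y_i)-b(Y_{i-1})\big)$. Summing over $i$ gives $\nu(e)\le5b(e)\le5$, as claimed. By (2),
$$\int_{\mathbb R} b^*(S_t)\,dt\le\sum_vx(v)\nu(v)\le2\sum_ey(e)\nu(e)\le10.\qquad∎$$

Next we cut out balls, as in [Leighton and Rao, 1999] and, for hypergraphs, [Korchemna et al., 2024]. Any cost bound that depends only on $r$ is enough for us, so a packing argument can replace region growing.

**Lemma 7.** *For $0<r\le1$ there is a set $S$ with $b^*(S)\le11/r^2$ such that $d(u,v)\le10r$ whenever $u,v$ lie in one component of $H-S$.*

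*Proof.* Let $S_0=\{v:w(v)>r\}$, and let $\mu$ be the charges of any order on $S_0$. By (2) and Lemma 4(2), $r\mu(S_0)\le\sum_ey(e)\mu(e)\le1$. So $b^*(S_0)\le1/r$.

Call a connected set $X$ a *patch* if $r\le w(X)\le2r$. Choose a maximal family $X_1,\dots,X_m$ of patches such that no edge meets two of them. Their weights sum to at most $1$, so $m\le1/r$.

Pick $a_i\in X_i$. Apply Lemma 6 to $f=d(a_i,\cdot)$ and $I=[4r,5r]$, obtaining $t_i$ and $S_i$. The set $S=S_0\cup S_1\cup\dots\cup S_m$ has cost at most $1/r+10/r^2\le11/r^2$.

Let $D$ be a component of $H-S$. If $w(D)\le r$, we are done. Otherwise, grow a connected subset of $D$ one vertex at a time until its weight reaches $r$. Each vertex adds at most $r$, so we obtain a patch $X\subseteq D$.

By maximality, some edge meets both $X$ and some $X_i$. Then $X\cup X_i$ is connected and has weight at most $4r$. So $d(a_i,\cdot)\le t_i$ holds at some vertex of $D$, and therefore on all of $D$. The triangle inequality gives $d(u,v)\le2t_i\le10r$ for $u,v\in D$. ∎

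### 4.3 Routings and Fans

**Definition 3.** A *routing* consists of a probability distribution $p$ on $V$ and, for each $(u,v)\in V^2$, a distribution $\lambda_{uv}$ on the connected sets containing $u$ and $v$. A *sample* $(u,v,Q)$ is obtained by drawing $u,v$ independently from $p$ and then $Q$ from $\lambda_{uv}$. The *congestion* of the routing is $\max_{e\in E}\Pr[Q\text{ meets }e]$.

Routings form a nonempty compact set on which congestion is continuous. So there is a minimum congestion $\gamma(H)$. It is positive, since every $Q$ meets an edge.

**Proposition 2** (Minimax theorem [von Neumann, 1928]). *Consider a finite real matrix and a number $c$. Suppose that, for every probability distribution on the columns, some row has average at most $c$. Then there is a probability distribution on the rows under which every column has average at most $c$.*

**Lemma 8.** *If $0<r\le1$ and $\mathit{subw}(H)>24/r^3$, then $\gamma(H)\le12r$.*

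*Proof.* Choose an admissible $b$ for which the $b$-width exceeds $24/r^3$. For $c=11/r^2$ we have $(c+1)(1+1/r)\le24/r^3$. So Lemma 5 gives a distribution $p$ such that every set $S$ of cost at most $c$ leaves a component $D$ of $H-S$ with $p(D)>1-r$.

Let $y$ be any positive distribution on $E$, and take $S$ from Lemma 7. Two vertices $u,v$ drawn independently from $p$ both lie in this component $D$ with probability at least $1-2r$. Since $d\le1$,
$$\mathbb E\,d(u,v)\le10r+2r=12r.$$
As $d$ is continuous in $y$, this bound holds for every distribution $y$ on $E$.

Form a matrix with a column for each edge $e$ and a row for each family $(Q_{uv})_{u,v\in V}$ of connected sets with $u,v\in Q_{uv}$. Its entry is $\Pr_{u,v\sim p}[Q_{uv}\text{ meets }e]$. The $y$-average of a row is $\mathbb E\,w(Q_{uv})$, and the least such average is $\mathbb E\,d(u,v)\le12r$.

Proposition 2 now gives a random row. Taking $\lambda_{uv}$ to be the distribution of its set $Q_{uv}$, we obtain a routing of congestion at most $12r$. ∎

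It remains to find the edges of the fan. As in Marx's construction of cliques, we look for edges that carry much flow. Here they come from minimality: if there were too few, we could route around them and lower the congestion.

*Proof of Lemma 2.* By Lemma 8 with $r=1/(96K)$, the minimum congestion $\gamma=\gamma(H)$ is at most $1/(8K)$. Fix a routing $(p,\lambda)$ that attains it, and let $(u,v,Q)$ be a sample.

*Choosing the edges.* We find $e_1,\dots,e_K$ such that each of the pairwise disjoint events
$$F_i=\{Q\text{ meets }e_i\text{ and avoids }e_1\cup\dots\cup e_{i-1}\}$$
has probability at least $\gamma/8$.

Suppose $e_1,\dots,e_{i-1}$ are chosen, and let $W$ be their union. Then $\Pr[Q\text{ meets }W]\le K\gamma\le1/8$. For a vertex $a$, let $Q_a$ be drawn from $\lambda_{az}$ with $z\sim p$. Call $a$ *good* if $\Pr[Q_a\text{ meets }W]\le1/4$. By Markov's inequality, the good vertices have $p$-measure at least $1/2$. Let $p'$ be $p$ conditioned on them, so that $p'\le2p$.

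For good $a,a'$, draw one vertex $z\sim p$, and take the union of a set drawn from $\lambda_{az}$ and a set drawn from $\lambda_{a'z}$. This union is connected, contains $a$ and $a'$, and avoids $W$ with probability at least $1/2$. Let $\lambda'_{aa'}$ be its distribution conditioned on avoiding $W$. For all other pairs, let $\lambda'$ agree with $\lambda$.

Put $\eta_e(a)=\Pr[Q_a\text{ meets }e\text{ and avoids }W]$. For good $a,a'$, a set drawn from $\lambda'_{aa'}$ meets $e$ with probability at most $2\eta_e(a)+2\eta_e(a')$. So the set in a sample of the routing $(p',\lambda')$ meets $e$ with probability at most
$$4\sum_ap'(a)\eta_e(a)\le8\sum_ap(a)\eta_e(a)=8\Pr[Q\text{ meets }e\text{ and avoids }W].$$
This routing has congestion at least $\gamma$. Hence the right-hand side is at least $\gamma$ for some edge, which we take as $e_i$.

*Choosing the sets.* Draw one vertex $z\sim p$. For each $i$, independently of $z$, draw a sample $(u_i,v_i,Q_i)$ of $(p,\lambda)$ conditioned on $F_i$. Then draw $Q_i'$ from $\lambda_{u_iz}$, and put $X_i=Q_i\cup Q_i'$. This set is connected, meets $e_i$, and contains $z$.

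Let $X=Q\cup Q'$ be obtained in the same way from the unconditioned sample $(u,v,Q)$. Each of $Q$ and $Q'$ meets a given edge $e$ with probability at most $\gamma$. Moreover, $X_i$ is distributed as $X$ conditioned on $F_i$. Since the $F_i$ are disjoint,
$$\sum_{i=1}^K\Pr[X_i\text{ meets }e]\le\frac8\gamma\sum_{i=1}^K\Pr[F_i\text{ and }X\text{ meets }e]\le\frac8\gamma\cdot2\gamma=16.$$

Take $q$ independent copies $(X_{1,t},\dots,X_{K,t})$, $t\in[q]$, of $(X_1,\dots,X_K)$. Conditions (F1) and (F2) always hold. There are finitely many edges, so by the weak law of large numbers (F3) holds with positive probability once $q$ is large. Any such outcome is a $K$-fan. ∎

## 5 Conclusion & Outlook

We have proved the characterizations of Chen et al. [2020] for CSPs and UCQs directly, under FPT ≠ W[1] and hence under ETH. The hypergraph characterization of Marx, in Lanzinger's W[1] form, is a special case. Indeed, giving each edge its own relation symbol turns any hypergraph into the hypergraph of a core.

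The proof gives up quantitative precision. Lemma 1 has exponent $O(\ell)$, whereas specialized algorithms essentially attain the submodular width. We have also not optimized the cubic bound in Lemma 2. It would be interesting to know how small the submodular width that forces a $K$-fan can be.
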